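\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\cl}[1]{\overline{#1}}

\title[The Kwela--Sabok representation theorem]
{A short proof of the Kwela--Sabok representation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kwela and Sabok proved that an ideal on a countable set has a
topological representation if and only if it is tall and countably
separated. We give a direct proof that uses the separating sets as
coordinates and needs only the compactness of a countable power of
$\{0,1\}$. A retraction argument then gives their stronger theorem that
the ideal is represented on the Cantor space by a $\sigma$-ideal
generated by compact nowhere dense sets.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{ideal} on a set is a family of subsets that contains all finite
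sets and is closed under subsets and finite unions. A
\emph{$\sigma$-ideal} is an ideal closed under countable unions, so it
contains all countable sets. Let $J$ be an ideal on a countable set $E$.

\begin{itemize}
\item $J$ is \emph{tall} (called \emph{dense} in \cite{KS}) if every
infinite subset of $E$ has an infinite subset in $J$.

\item $J$ is \emph{countably separated} if there is a countable family
$\mathcal C$ of subsets of $E$ such that for all $a\in J$ and
$b\notin J$ there is $c\in\mathcal C$ with $a\cap c=\emptyset$ and
$b\cap c\notin J$. We call $\mathcal C$ a \emph{separating family}.

\item A \emph{topological representation} of $J$ consists of a separable
metrizable space $X$, a $\sigma$-ideal $I$ on $X$, and a bijection
$\rho$ from $E$ onto a dense subset of $X$, such that for all
$a\subseteq E$,
\[
 a\in J\iff\cl{\rho[a]}\in I .
\]
\end{itemize}

Ideals represented in this way were studied by Sabok and Zapletal
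\cite{SZ}. Countable separation is a variant of a notion of
Todor\v{c}evi\'c for gaps \cite{T}. The following are Theorems 1.1
and~1.3 of Kwela and Sabok \cite{KS}. The first is the main result of
that paper.

\begin{theorem}\label{main}
An ideal on a countable set has a topological representation if and only
if it is tall and countably separated.
\end{theorem}

\begin{theorem}\label{cantor}
Suppose that $J$ has a topological representation and $E\notin J$. Then
$J$ has a representation on $2^\omega$ whose $\sigma$-ideal is generated
by compact nowhere dense sets. The range of $\rho$ can be any prescribed
countable dense subset of $2^\omega$.
\end{theorem}

The assumption $E\notin J$ is implicit in \cite{KS} and is necessary by
the Baire category theorem. The last sentence of Theorem~\ref{cantor}
comes from \cite[Proposition~2.1]{KS}.

\subsection*{Previous proofs}
The only earlier proofs I know are those of Kwela and Sabok. The survey
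\cite{U} and the recent papers \cite{Kw,P} refer to \cite{KS} for the
representation results. Numbering and comparisons here refer to the
arXiv version of \cite{KS}; I have not consulted the journal text.

The hard direction of Theorem~\ref{main} is the construction of a
representation. In \cite{KS} it has three stages, followed by a
verification that the resulting ideal is $J$.
\begin{enumerate}
\item The separating family is rebuilt, by a recursion with several
cases, so that it separates points and all its nonempty Boolean
combinations are infinite (Lemma~2.2).
\item The theorems of Urysohn and Sierpi\'nski are used to identify $E$
with the rationals of the Cantor space.
\item The compact sets contained in the closure of a single member of
$J$ are shown to form a $\sigma$-ideal of compact sets (Lemma~2.3). This
uses a second recursion, a decomposition into metric annuli, and an
approximation of each annulus by a member of $J$.
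\end{enumerate}
Theorem~\ref{cantor} is then proved in \cite[Section~3]{KS} by building
another topology. That proof uses two more lemmas, weak selectivity of
$J$, and a three-case recursion with bookkeeping of ``promises''.

\subsection*{What is new}
The contribution of this note is a simpler proof of each theorem.

The proof of Theorem~\ref{main} dispenses with all three stages above.
We embed $E$ using the given separating family, allow isolated points,
and take the $\sigma$-ideal \emph{generated} by the closures of members
of $J$. Two short checks remain, one for each hypothesis. Tallness puts
every point in this $\sigma$-ideal, and separation keeps out the closure
of every set not in $J$.

For Theorem~\ref{cantor} we construct no new topology. We retract the
space already obtained onto the complement of its largest open set
in~$I$.

Several ingredients have earlier sources. The embedding is Marczewski's
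characteristic function of a sequence of sets \cite{M}. Avil\'es and
Todor\v{c}evi\'c \cite{AT} give a related representation of countably
separated gaps in compact metric spaces. Our nested-sets argument is a
simplified form of one in \cite[Section~3]{KS}. There it is applied,
after Theorem~\ref{main} has been proved, to the specially built
topology. The point here is that it works for an arbitrary separating
family, and so proves Theorem~\ref{main} itself. The easy direction of
Theorem~\ref{main} and the final back-and-forth step of
Theorem~\ref{cantor} follow \cite{KS}, and are proved in full below. No
result of \cite{KS} is assumed.

\section{Proof of Theorem~\ref{main}}\label{sec:main}

\subsection*{Sufficiency}
Let $J$ be tall, and let $\mathcal C$ be a countable separating family.
Add all singletons of $E$ to $\mathcal C$. Then the map
\[
 E\longrightarrow\{0,1\}^{\mathcal C},\qquad
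 e\longmapsto(\mathbf 1_c(e))_{c\in\mathcal C},
\]
is injective, and we identify $E$ with its image. Its closure $X=\cl E$
is compact and metrizable. Put
\[
 I=\Bigl\{A\subseteq X:\ A\subseteq\bigcup_{n}\cl{a_n}
   \text{ for some }a_0,a_1,\ldots\in J\Bigr\}.
\]
This family is closed under subsets and countable unions, and
$\cl a\in I$ for every $a\in J$. Two things remain to be checked.

\smallskip
\emph{Every singleton $\{x\}\subseteq X$ is in $I$.} If $x\in E$, then
$\{x\}\in J$. Otherwise $x$ is the limit of a sequence of distinct
points of $E$. By tallness, infinitely many of these points form a set
$a\in J$, and $x\in\cl a$.

\smallskip
\emph{If $b\subseteq E$ and $b\notin J$, then $\cl b\notin I$.} Let
$a_0,a_1,\ldots\in J$, and put $b_0=b$. Given $b_n\notin J$, choose
$c_n\in\mathcal C$ such that
\[
 a_n\cap c_n=\emptyset\qquad\text{and}\qquad
 b_{n+1}:=b_n\cap c_n\notin J .
\]
The compact sets $\cl{b_n}$ are nonempty and decreasing, so they have a
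common point $x\in\cl b$. The coordinate indexed by $c_n$ equals $1$ on
$\cl{b_{n+1}}$ and $0$ on $\cl{a_n}$. Hence $x\notin\cl{a_n}$ for every
$n$, and the sets $\cl{a_n}$ do not cover $\cl b$.

\smallskip
Thus $I$ is a $\sigma$-ideal that represents $J$.

\subsection*{Necessity}
Let $X,I,\rho$ represent $J$, and identify $E$ with $\rho[E]$. Fix
$b\subseteq E$ with $b\notin J$.

Since $\cl b\notin I$, the set $\cl b$ is uncountable. So some sequence
of distinct points of $b$ converges to a point of $\cl b\setminus b$.
Its range has countable closure, and is therefore an infinite subset of
$b$ in $J$. Hence $J$ is tall.

Let $\mathcal B$ be a countable base of $X$. For every $a\in J$,
\[
 \cl b\ \subseteq\ \cl a\ \cup\
 \bigcup\bigl\{\cl{b\cap U}:U\in\mathcal B,\ U\cap a=\emptyset\bigr\}.
\]
Since $\cl a\in I$ and $\cl b\notin I$, one of these sets $\cl{b\cap U}$
is not in $I$, which means that $b\cap U\notin J$. Hence
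$\{U\cap E:U\in\mathcal B\}$ is a separating family. \qed

\section{Proof of Theorem~\ref{cantor}}

We use Brouwer's classical characterization: every nonempty compact
metrizable zero-dimensional space without isolated points is
homeomorphic to $2^\omega$ \cite[Theorem~7.4]{Ke}.

By Theorem~\ref{main}, $J$ is tall and countably separated. Take the
representation $E\subseteq X\subseteq\{0,1\}^{\mathcal C}$, with
$\sigma$-ideal $I$, constructed in Section~\ref{sec:main}. As
$E\notin J$, we have $X\notin I$, and $E$ and $\mathcal C$ are infinite.
Identify $\{0,1\}^{\mathcal C}$ with $2^\omega$ and fix a compatible
metric $d$. For a finite binary string $s$, let $[s]$ be the set of its
extensions in $2^\omega$.

\subsection*{The Cantor set}
Let $P$ be what remains of $X$ after removing all relatively open
subsets of $X$ that belong to $I$. Then $P$ is compact. By second
countability $X\setminus P\in I$, so $P\neq\emptyset$.

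No nonempty relatively open subset of $P$ is in $I$. Indeed, if $U$ is
open in $X$ and $U\cap P\in I$, then
$U\subseteq(U\cap P)\cup(X\setminus P)\in I$, so $U$ was removed. It
follows that $P$ has no isolated points, and so is homeomorphic to
$2^\omega$. It also follows that the compact sets $P\cap\cl a$, for
$a\in J$, are nowhere dense in $P$. These sets generate the
$\sigma$-ideal $I_P=\{A\in I:A\subseteq P\}$.

It therefore suffices, given a countable dense $Q\subseteq P$, to find a
bijection $\rho:E\to Q$ such that $P,I_P,\rho$ represent $J$.

\subsection*{The retraction}
We use the standard retraction $r:X\to P$ (compare
\cite[Proposition~2.8]{Ke}). Whenever $[s]$ meets $P$, fix
$p_s\in[s]\cap P$. For $x\in P$ let $r(x)=x$. For $x\in X\setminus P$
let $r(x)=p_s$, where $s$ is the longest initial segment of $x$ such
that $[s]$ meets $P$. This segment exists because $P$ is closed and
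nonempty.

If $[t]$ meets $P$, then $r$ maps $X\cap[t]$ into $[t]$. Otherwise $r$
is constant on $X\cap[t]$. So $r$ is continuous, and by compactness
$r[\cl a]=\cl{r[a]}$ for all $a\subseteq E$. In particular, $r[E]$ is
dense in $P$.

The set $\cl a$ differs from $\cl a\cap P$ by a subset of
$X\setminus P\in I$. The set $r[\cl a]$ differs from $\cl a\cap P$ only
by some of the countably many points $p_s$. Consequently
\begin{equation}\label{eq:r}
 a\in J\iff\cl a\in I\iff\cl a\cap P\in I\iff\cl{r[a]}\in I .
\end{equation}

\subsection*{The bijection}
Since $P$ has no isolated points, every nonempty open subset of $P$
contains infinitely many points of $r[E]$ and infinitely many points of
$Q$. So we can list $E=\{e_n:n\in\omega\}$ and $Q=\{q_n:n\in\omega\}$,
without repetitions, in such a way that
\[
 d(r(e_n),q_n)<2^{-n}.
\]
To do this, fix enumerations of $E$ and $Q$. At even steps take the
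first unused point of $E$, at odd steps take the first unused point of
$Q$, and each time choose an unused partner satisfying the inequality.
Put $\rho(e_n)=q_n$.

Let $a\subseteq E$. Along the indices $n$ with $e_n\in a$, the sequences
$(r(e_n))$ and $(q_n)$ have the same subsequential limits. Hence
$\cl{r[a]}$ and $\cl{\rho[a]}$ agree outside the countable set
$r[a]\cup\rho[a]$. By \eqref{eq:r}, $a\in J$ if and only if
$\cl{\rho[a]}\in I_P$. \qed

\section{Two remarks}

\begin{remark}
The conclusion of \cite[Lemma~2.3]{KS}, which we bypassed, now follows
quickly. In any representation with $E\subseteq X$, a compact set $K$
belongs to $I$ if and only if $K\subseteq\cl a$ for a single $a\in J$.
One direction is clear. For the other, let $K\in I$. For each $n$, cover
$K$ by finitely many open balls of radius $2^{-n}$ that meet $K$ and
have centres in $E$. If $a$ is the set of all these centres, then
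$\cl a=K\cup a\in I$, so $a\in J$. Thus the compact sets contained in
the closure of a member of $J$ form a $\sigma$-ideal of compact sets.
\end{remark}

\begin{remark}
In Section~\ref{sec:main}, tallness was used only to put the points of
$X\setminus E$ into $I$. Conversely, the proof of countable separation
did not use that $I$ contains these points. The same proof therefore
shows that an ideal, tall or not, is countably separated if and only if
it has a representation in the weaker sense where $I$ is required to
contain only the singletons of $\rho[E]$.
\end{remark}

\end{document}
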